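# Worst-Case Welfare in Network Formation with Attack and Immunization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the game of Goyal, Jabbari, Kearns, Khanna and Morgenstern, $n$ players buy edges at cost $c$, may buy immunization at cost $b$, and then face a spreading attack. For constant costs with $c>1$, every non-trivial Nash equilibrium is known to have welfare $n^2-O(n)$.

We remove both hypotheses on the costs. Against the maximum carnage and random attack adversaries, every non-trivial equilibrium, even a linkstable one, has welfare at least $n^2-15(b+c)n$, for all $n$ and all positive costs. This is optimal up to the factor 15.

We then study the coefficient of $n$ in the worst Nash equilibrium for fixed costs. Against maximum carnage and for $c\ge1$, it is at most $\max\{b+c,\frac23b+3c+5\}$. For $b\ge3$ this bound is exact when $c$ is a multiple of 3, and is within 6 of the truth otherwise. For $c<1$ and $b\ge4$ the coefficient is exactly $2b+c+1$. Against random attack it is exactly $b+c$ when $c\ge1$ and $b\ge16$.

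## 1 Introduction

Links give the members of a network access to one another, but they also carry infections. Goyal et al. [6] captured this tension in a game where selfish players choose both their links and their protection. An adversary then infects one vertex, and the infection destroys everything it can reach through unprotected vertices. Each player values the number of players she can still reach.

The main welfare theorem of [6] concerns *non-trivial* equilibria, those with an edge and an immunized player. If the edge cost $c$ and the immunization cost $b$ are constants and $c>1$, such equilibria have welfare $n^2-O(n^{5/3})$. Doubez, Lenzner and Wunderlich [4] improved this to $n^2-O(n)$ for Nash equilibria. For the maximum carnage adversary, their proof gives a coefficient of order $bc$.

Two questions remain. Does welfare stay high when edges are cheap, or when costs grow with the population? And how much do the players lose in the worst equilibrium?

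**Our Results and Techniques.** Theorem 1 answers the first question. Against maximum carnage and random attack, every non-trivial equilibrium has welfare at least $n^2-15(b+c)n$, with no assumption on the costs. This includes linkstable equilibria, which the welfare analysis of [6] does not cover. Together with a simple example, it shows that the worst welfare is $n^2-\Theta((b+c)n)$ whenever $b+c\le n-1$.

For the second question, fix the costs and write the welfare of the worst non-trivial Nash equilibrium as $n^2-\Lambda n$ for large $n$. Theorems 2 and 3 give the following values.

| Adversary | Costs | $\Lambda$ |
|---|---|---|
| maximum carnage | $c\in\{3,6,9,\dots\}$, $b\ge3$ | $\max\{b+c,\ \frac23b+3c+5\}$ |
| maximum carnage | $c\ge1$, $b\ge3$ | the same, less at most 6 |
| maximum carnage | $c\ge1$, $b\ge6c+15$ | $b+c$ |
| maximum carnage | $c<1$, $b\ge4$ | $2b+c+1$ |
| random attack | $c\ge1$, $b\ge16$ | $b+c$ |

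So the two adversaries, which earlier bounds treat alike, do different amounts of harm. Also, when immunization is expensive, lowering the edge cost below 1 nearly doubles the worst loss under maximum carnage.

The upper bounds rest on two sparsity results. The first charges redundant edges and disconnected pairs of players to a common budget of $n^2$ pairs. The second shows that, for $c\ge1$, vulnerable players buy at most $2+o(1)$ edges on average. It follows that, unless everyone immunizes, about a third of the players or more stay vulnerable.

Finally, against the maximum disruption adversary, we show that non-trivial Nash equilibria are connected for every $n$ when $b,c>1$ (Theorem 4). The analysis of [4] requires $n>(b+c+2)(2b+3c)$.

**Organization.** Section 2 describes the model and related work, and Section 3 constructs equilibria with low welfare. Section 4 proves the bound for all costs. Sections 5 and 6 contain the sparsity results and the bounds on $\Lambda$. Section 7 lists what remains open, and Appendix A treats maximum disruption.

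## 2 Model

The $n$ players are the vertices of an undirected network $G=(V,E)$. Each player buys any set of incident edges at cost $c>0$ each, and may immunize at cost $b>0$. (These costs are $C_E$ and $C_I$ in [6].) The buyer of an edge is its *owner*. Let $U$ be the set of *vulnerable*, that is non-immunized, vertices, and let $k=|U|$. A *region* is a component of $G[U]$.

The adversary deletes one randomly chosen region, or nothing if $U=\emptyset$. A region is *targeted* if it is deleted with positive probability. Let $K_x$ be the component of $x$ after the attack, which is empty if $x$ is killed. We write $K_x(R)$ when the deleted region is $R$. Let $p_x$ be the probability that $x$ is killed, and call $\rho_x=\mathbb E|K_x|$ her *connectivity*. Her utility is $\rho_x$ minus her expenditure. The *welfare* $W$ is the sum of all utilities.

**Adversaries.** The *maximum carnage* adversary deletes a uniformly random largest region. The *random attack* adversary deletes the region of a uniformly random vulnerable vertex. In both cases the attack is determined by a *seed* drawn uniformly from a set $S\subseteq U$, and edges with an immunized endpoint have no influence on it. The *maximum disruption* adversary chooses uniformly among the regions whose deletion minimizes the sum of the squared component sizes.

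**Equilibrium Concepts.** In a *Nash equilibrium*, no player gains by any change of strategy. As in Appendix A of [6], a profile is a *linkstable equilibrium* if no player gains by adding or dropping at most one edge, with or without reversing her immunization. Nash equilibria and the swapstable equilibria of [6] are linkstable. No edge is bought twice in an equilibrium. We use the following result.

**Fact 1** ([6, Lemma 2 and Theorem 3]). *In a linkstable equilibrium against any of the three adversaries, every region is a tree, and $|E|\le2n-4$ if $n\ge4$.*

For fixed costs and a fixed adversary, define
$$\Lambda=\limsup_{n\to\infty}\ \max\ \frac{n^2-W}{n},$$
where the maximum is over non-trivial Nash equilibria with $n$ players.

### 2.1 Related Work

Without attack and immunization, the game is that of Bala and Goyal [2]. Kliemann [8] studied an adversary who deletes a link. Best responses in the present game are computed in [1, 5], and probabilistic spread is studied in [3].

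The closest works are [6] and [4], and we use several of their ideas. Both bound the harm done by vulnerable cut vertices by letting a player buy an edge across them in the block-cut tree. Centroids are used in [4]. The opening of Lemma 2 and the swap in Lemma 4 follow [6], and our Example 3 builds on the cycle and flower equilibria of that paper. Appendix A relies on structural lemmas from [4].

## 3 Equilibrium Networks with Low Welfare

We begin with a special case of the immunized trees of [6].

**Example 1.** *If $n\ge b+c+1$, the star in which everyone immunizes and the leaves buy the edges is a Nash equilibrium against all three adversaries. Its welfare is $n^2-bn-c(n-1)$.*

Indeed, a player who gives up immunization is killed, and a leaf's edge is worth $n-1\ge c$.

The other two examples are verified by a common lemma. For a player $x$ and a set $X$ of other players, let $G_X$ be the network in which $x$ buys exactly the edges to $X$. Put
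$$f_x(X)=\frac1k\sum_{u\in U\setminus\{x\}}|\text{component of }x\text{ in }G_X-u|,$$
and let $X_x$ be the set she actually chooses.

**Lemma 1.** *Suppose that $U$ is independent, $k\ge\max\{2,n/b\}$, all utilities are nonnegative, and every immunized vertex receives an edge bought by a vulnerable vertex. Suppose also that for each player $x$:*

1. *$f_x(X_x\cup\{y\})\le f_x(X_x)+c$ for all $y$.*
2. *The edges of $x$ can be assigned disjoint vertex sets, called zones, with two properties. First, $f_x(X_x\cup\{y\})=f_x(X_x)$ for each $y$ in a zone. Second, $f_x(X\cup X_x)\ge f_x(X)+cq$ whenever $X$ misses exactly $q$ zones.*

*Then the profile is a Nash equilibrium against maximum carnage.*

*Proof.* The function $f_x$ is a coverage function, so it is submodular. If $X$ misses $q$ zones, then at least $|X_x|-q$ of its vertices lie in zones. Hence
$$f_x(X)\le f_x(X\cup X_x)-cq\le f_x(X_x)+c(|X|-|X_x|).$$

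A deviation that leaves $x$ vulnerable and adjacent to a vulnerable vertex puts her in the unique largest region, where she is killed. This covers every deviation that gives up immunization. A vulnerable player who immunizes and chooses $X$ has connectivity $\frac{k}{k-1}f_x(X)\le f_x(X)+n/k\le f_x(X)+b$. Every other deviation has connectivity $f_x(X)$. So no deviation is profitable. ∎

**Example 2.** *Fix $c<1<b$. For all large $n$ there is a non-trivial Nash equilibrium against maximum carnage with $n^2-W=(2b+c+1+o(1))n$.*

*Proof.* Let $k=\lceil n/b\rceil$. A vulnerable root buys an edge to each of the $n-k$ immunized vertices. Of these, $\lceil\sqrt n\rceil$ buy edges to the remaining $k-1$ vulnerable vertices, sharing them evenly, so that $G$ is a tree.

Every connectivity is $n-O(1)$, so utilities are positive. An extra edge helps only when the root is attacked, and is therefore worth $O(\sqrt n/k)\le c$. Take the zone of an edge to be the subtree below it. An extra edge into a zone is worth nothing, and missing a zone loses at least $1-2/k\ge c$. So Lemma 1 applies.

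Each attack destroys the $2n-1$ ordered pairs involving its victim, and an attack on the root separates almost all pairs. Thus $n^2-W=2n+n^2/k+cn+b(n-k)+o(n)$, as claimed. ∎

**Example 3.** *Fix $b\ge3$ and $c>0$, and let $j=\lfloor c/3\rfloor$. For all large $n$ there is a non-trivial Nash equilibrium against maximum carnage with*
$$n^2-W=\left(\tfrac23b+c+6j+5+o(1)\right)n.$$

*Proof.* Let $s=\lceil n^{2/3}\rceil$. The network has a vulnerable root $u_0$ and $\lceil n^{1/4}\rceil$ branches. Each branch has its own vulnerable vertices $u_1,\dots,u_{j+1}$. For $1\le i\le j+1$, the vertices $u_{i-1}$ and $u_i$ are joined by two internally disjoint paths, called *threads*.

Writing $\mathsf I$ for immunized and $\mathsf U$ for vulnerable, the interior of a thread reads
$$(\mathsf{IU})^s\,M\,(\mathsf{UI})^s.$$
Here $M$ consists of runs $\mathsf I$ or $\mathsf{II}$, separated by single $\mathsf U$'s. For $i\le j$ take $M=\mathsf I$. In the last threads, $i=j+1$, let all but $O(1)$ of the runs be $\mathsf{II}$, and choose nearly equal lengths so that there are $n$ vertices in all. Each branch then has $O(n^{3/4})$ vertices, and
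$$k=n/3+\Theta(n^{11/12}).$$

The first $2s+1$ edges from either end of a thread are bought by the endpoint nearer to that end. Inside $M$, vulnerable vertices buy both of their edges, and the edge of a run $\mathsf{II}$ is bought by either endpoint. So every immunized vertex receives an edge from a vulnerable one. Connectivities are $n-O(1)$ and expenditures are $O(n^{1/4})$, so utilities are positive.

An extra edge helps only when a cut vertex is attacked. It gains at most $n$ at each of the $j$ cut vertices in the buyer's branch. It gains $O(n^{3/4})$ at each of at most $j+1$ other cut vertices. Since $ck\ge jn+\Omega(n^{11/12})$, condition 1 of Lemma 1 holds.

The zone of an edge consists of the interior vertices of its thread that lie ahead of it, as seen from its owner $x$. The zones of one player are disjoint. Each zone lies on a cycle through $x$, so an extra edge into it is worth nothing. Each zone contains at least $s$ vulnerable vertices. If $x$ buys no edge into the zone and one of these is attacked, she loses all earlier vertices of the zone. A missed zone therefore costs at least $\binom s2/k\ge c$, and condition 2 holds.

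There are $n+o(n)$ edges. All but $o(n^2)$ pairs lie on last threads of different branches and are separated by exactly $2j+1$ vulnerable vertices. No pair is separated by more. Hence $n^2-W=2n+(2j+1)n^2/k+cn+b(n-k)+o(n)$, as claimed. ∎

## 4 Connectivity and Social Welfare for All Costs

In Sections 4 to 6 the adversary is maximum carnage or random attack. We first locate a large component.

**Lemma 2.** *In a non-trivial linkstable equilibrium, one component $H$ contains all edges and all immunized vertices. Its size $h$ is at least $n/2$.*

*Proof.* Let $v$ own an edge. Then $p_v<1$, since otherwise she would drop it. Dropping an edge does not increase $p_v$, so $\rho_v\ge c+1-p_v>c$. An immunized vertex in another component would gain $\rho_v-c>0$ by linking to $v$. So all owners and all immunized vertices lie in one component $H$.

Suppose $h<n$. The vertices outside $H$ are isolated and vulnerable, and each is attacked with the same probability $p$. Take an immunized vertex $y$, and let $v$ own an edge incident to $y$. Then $K_v\subseteq K_y$ after every attack, so $\rho_y\ge c+1-p_v$.

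An isolated vertex who links to $y$ gains connectivity $\rho_y-ph$, which must be at most $c$. Therefore $ph\ge1-p_v>0$. Also $1-p_v\ge(n-h)p$, so $h\ge n-h$. ∎

Next we find an immunized vertex that stays well connected.

**Lemma 3.** *Let $H$ be a component of size $h$ that contains an immunized vertex and whose regions are trees. There are a vertex $g\in H$ and an immunized vertex $z\in H$ with the following properties. Here $R_0$ is the region of $g$, or is empty if $g$ is immunized.*

1. *Deleting a connected set of vulnerable vertices that avoids $g$ leaves $g$ in a component of size at least $h/2$.*
2. *Either $z=g$ or $z$ is adjacent to $R_0$. For each region $R\subseteq H$, the set $K_z(R)$ is a largest component of $H-R$. Its size is at least $h/2$ if $R\ne R_0$.*

*Proof.* Take a spanning tree of $H$ containing all edges inside regions. Let $g$ be a centroid of this tree, so that every branch at $g$ has at most $h/2$ vertices. A connected vulnerable set avoiding $g$ lies in one branch, which gives property 1.

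If $g$ is immunized, put $z=g$. Otherwise let $z$ be a neighbor of $R_0$ in a largest component of $H-R_0$. For $R\ne R_0$ we have $K_z(R)=K_g(R)$, which gives property 2. ∎

**Theorem 1.** *For all $n$ and all $b,c>0$, every non-trivial linkstable equilibrium against maximum carnage or random attack has*
$$W\ge n^2-15(b+c)n.$$
*If $n>13(b+c)$, then $G$ is connected, and every player satisfies $p_x\le4(b+c)/n$ and $\rho_x\ge n-11(b+c)$.*

*Proof.* By Fact 1, the total expenditure is at most $2(b+c)n$. This proves the welfare bound if $n\le13(b+c)$, and otherwise reduces it to the bound on $\rho_x$. So assume $n>13(b+c)$. Take $H$ from Lemma 2 and $g,z,R_0$ from Lemma 3. Let $p_0$ be the probability that $R_0$ is attacked.

We first estimate the gain from immunizing. Let a vertex $x$ in a targeted region $R$ immunize, possibly buying an edge too, and let $\rho'_x$ be her new connectivity. If $k\ge2$, the new seed set $S'$ is $S\setminus\{x\}$ for random attack and $S\setminus R$ for maximum carnage. In the latter case $S\ne R$: a region that is killed surely contains no edge, so $S=R$ would force $k=1$. In both cases $|S'|\ge|S|/2$.

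Suppose that every seed in $S'\cap R$ leaves $x$ in a component of size at least $h/2$. Then $|S'|\rho'_x\ge|S|\rho_x+|S'\cap R|\,h/2$. Adding $(|S|-|S'|)\rho'_x$ to both sides gives
$$\rho'_x-\rho_x\ge p_x\min\{h/2,\rho'_x\}.\tag{1}$$
This also holds trivially when $k=1$.

If $p_0>0$, let $g$ immunize. By Lemma 3 she keeps at least $h/2$ vertices after every attack, so (1) gives $p_0\le2b/h$.

Now let a vulnerable $x\notin R_0$ immunize and link to $z$. The new probability of an attack on $R_0$ is at most $2p_0\le4b/h$. Every other attack leaves $z$ at least $h/2$ vertices of $H$. Thus $\rho'_x\ge h/2-2b$.

If $x$ was isolated, she gains at least this amount, so $h/2\le3b+c$. This contradicts $h\ge n/2>6.5(b+c)$. Hence $G$ is connected and $h=n$. Now $\rho'_x\ge n/4$, and (1) gives $p_x\le4(b+c)/n$. The same bound holds on $R_0$.

Finally, no player $y$ gains by linking to $z$, so
$$\mathbb E\big[\,|K_z|\cdot\mathbf 1\{y\text{ survives and }y\notin K_z\}\big]\le c.$$
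It follows that $\Pr[y\notin K_z]\le p_0+p_y+2c/n\le6(b+c)/n$. Summing over $y$ gives $\rho_z\ge n-6(b+c)$. The same inequality then yields $\rho_y\ge\rho_z-c-np_y\ge n-11(b+c)$. ∎

Example 1 shows that the order $(b+c)n$ cannot be improved.

## 5 Sparsity

In this section $b$ and $c$ are fixed, $n$ is large, and implicit constants may depend on $b$ and $c$. We consider a non-trivial Nash equilibrium with $U\ne\emptyset$. By Theorem 1, $G$ is connected, $p_x=O(1/n)$ and $\rho_x=n-O(1)$ for all $x$.

**Lemma 4.** *The set $U$ is independent, and $\rho_u\le b(k-1)$ for every $u\in U$. In particular, $k\ge n/b-O(1)$.*

*Proof.* Suppose a largest region $R$ contains an edge $xy$, owned by $x$. Let $R'$ be the part of the tree $R-xy$ containing $y$. Under maximum carnage, let $T=\Omega(n)$ be the number of targeted regions, so that $|R|\le n/T$. Under either adversary, $|R|=O(1)$.

Suppose $R'$ has an immunized neighbor $y'$, and let $x$ replace $xy$ by $xy'$. Attacks on other regions leave the same components as before. Under maximum carnage, $R$ is no longer targeted, so $\rho_x$ is multiplied by $T/(T-1)$. Under random attack, $x$ now survives the seeds in $R'$. Either way she gains.

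So $xy$ is a bridge that leads only to $R'$. Let $x$ drop it. Under maximum carnage her connectivity changes by at least $\rho_x/(T-1)-|R'|\ge|R|-|R'|-o(1)$. Under random attack it changes by at least $|R'|(n-|R'|)/k-|R'|\ge-o(1)$. She also saves $c$, a contradiction.

Thus $U$ is independent. Immunizing multiplies $\rho_u$ by $k/(k-1)$, which gives $\rho_u\le b(k-1)$. ∎

Both adversaries therefore delete a uniformly random vertex of $U$. This remains true after dropping edges or buying edges to immunized vertices.

We root $G$ at the vertex $r=g$ of Lemma 3, and take $z$ from the same lemma. The *pieces* of $u\in U$ are the components of $G-u$ that do not contain $r$. If $r\in U$, all components of $G-r$ are pieces of $r$. Let $Y$ be the union of the pieces of all $u\in U\setminus\{r\}$. Since no player $x$ gains by linking to $z$,
$$\sum_{u\in U\setminus\{r\}:\ x\text{ lies in a piece of }u}|K_r(u)|\le ck.\tag{2}$$
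Each term is at least $n/2$. So every vertex lies in at most $2c+1$ pieces, and $Y=\emptyset$ if $ck<n/2$.

For a block $B$ of $G$, let $t(B)$ be its vertex nearest to $r$. Let $D(B)$ be the component of $G-t(B)$ that contains $B-t(B)$. If $B$ meets a piece $P$, then $D(B)\subseteq P$.

Consider an edge $e=xy$ that is owned by $x$ and is not a bridge. Let $S_e$ be the set of $u\in U\setminus\{x,y\}$ for which $e$ is a bridge of $G-u$. This set lies in the block of $e$. For $u\in S_e$, let $A(e,u)$ be the component of $y$ in $G-u-e$. Since $x$ keeps $e$,
$$\sum_{u\in S_e}|A(e,u)|\ge ck.\tag{3}$$

### 5.1 Redundant Edges

**Lemma 5.** *Every cycle in a block $B$ contains an edge $e$ with $|S_e|\,|D(B)|\ge ck$.*

*Proof.* Write $t=t(B)$. Suppose the owner of an edge $e$ of $B$ either is $t$ or has two internally disjoint paths to $t$ in $B-e$. Then no set $A(e,u)$ contains $t$. These sets therefore lie in $D(B)$, and (3) shows that $e$ satisfies the bound. In particular, we may assume that $t$ owns no edge of the given cycle $C$.

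First suppose that each vertex of $C$ owns one edge of $C$. Then $t\notin C$. Take two paths from $t$ to $C$ that share only $t$, ending at $x$ and $x'$. The edge $e$ of $C$ owned by $x$ is as above, because $C-e$ joins $x$ to $x'$.

Otherwise, some $x\ne t$ owns both of her edges $e_1,e_2$ on $C$. Take two internally disjoint paths from $x$ to $t$ in $B$. We are done unless they start with $e_1$ and $e_2$. If $x$ has a third edge in $B$, follow it and continue in $B-x$ until one of the paths is first met. Rerouting that path avoids $e_1$ or $e_2$, and we are done again.

So $x$ has degree 2 in $B$. Put $t'=t$ if $t$ is immunized. Otherwise let $t'\ne x$ be a neighbor of $t$ in $B$, which is immunized by Lemma 4. Let $x$ replace $e_1$ and $e_2$ by the single edge $xt'$, saving $c$.

An attack on $u\ne x$ can now cost her more than before only if $B-x-u$ is disconnected. In that case $u\in S_{e_1}$. The vertices she loses lie in $D(B)$: if $u\ne t$ she still reaches $t$, and if $u=t$ her old component was $D(B)$. Hence $ck\le|S_{e_1}|\,|D(B)|$. ∎

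Let $m=|E|-n+1$. Call an ordered pair of vertices *split* if they lie in different pieces of some $u\in U$, and let $\sigma$ be the number of split pairs.

A pair is split by at most one $u$. Indeed, if a vertex lies in pieces of two different vertices, then all pieces of one of them lie inside a single piece of the other.

**Lemma 6.** $\sigma+ckm\le n^2$.

*Proof.* By Lemma 5, there is a spanning tree $\tau$ such that every edge outside $\tau$ satisfies the bound of that lemma.

Fix a block $B$ and a vulnerable $u\in B$. The non-tree edges that are bridges of $B-u$ form a forest on the components of $(\tau\cap B)-u$. So there are fewer than $\deg_{\tau\cap B}(u)$ of them. Since $U$ is independent, these degrees sum to at most $|B|-1$. Thus $\sum_{e\in B\setminus\tau}|S_e|\le|B|-1$, and
$$ckm\le\sum_B(|B|-1)\,|D(B)|.$$

Each $v\ne r$ lies in exactly one block $B_v$ with $v\ne t(B_v)$. So the right side counts the pairs $(v,y)$ with $y\in D(B_v)$. None of these is split, because a piece containing $v$ contains $D(B_v)$. ∎

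### 5.2 Edges Bought by Vulnerable Players

Throughout this subsection $c\ge1$. For an immunized vertex $x$, let $d_x$ be the number of vulnerable players who buy an edge to $x$.

**Lemma 7.** *Every immunized vertex has $d_x\ge1$. Under random attack, also $d_x\ge bk/n-1$.*

*Proof.* If $x$ buys an edge to $u\in U$, then $u$ has another neighbor, since an edge to a vulnerable leaf is worth less than 1. Let $x$ redirect each such edge to another neighbor of $u$. This does not shrink her component in $G-u'$ for any $u'\in U$. Let her also give up immunization.

If $d_x=0$, or if the adversary is random attack, her new connectivity is at least $(k\rho_x-d_xn)/(k+1)$. Therefore $b(k+1)\le\rho_x+d_xn$, which gives the second claim.

Suppose $d_x=0$, and let $u$ be a vulnerable vertex nearest to $x$. Then $K_u=K_x$ unless $u$ is attacked. By Lemma 4,
$$b(k+1)\le\rho_x\le\rho_u+n/k\le b(k-1)+n/k.$$
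So $k\le n/(2b)$, contrary to Lemma 4. ∎

**Lemma 8.** *A piece that does not contain $z$ contains no leaf of $G$. There are $O(\sqrt n)$ pieces.*

*Proof.* Let $P\not\ni z$ be a piece of $u$, and suppose $y\in P$ is a leaf. By Lemma 7, either $y$ or her neighbor is vulnerable. Their edge is then worth less than 1 to the neighbor, so $y$ owns it. She can replace it by an edge to $z$, who always lies in a largest component. This never hurts her, and it helps when $u$ is attacked, a contradiction.

Hence $G[P\cup\{u\}]$ contains a cycle. Lemma 5 gives $(|P|+1)|P|\ge ck$, so $|P|=\Omega(\sqrt n)$. At most one piece contains $z$, and by (2) the sizes of all pieces sum to $O(n)$. ∎

The last step needs a fact about arbitrary graphs. Call $u$ a *witness* for a triple $(a_1,a_2,a_3)$ if there are disjoint sets $A_i(u)\ni a_i$ and vertices $s_i(u)$, for $i=1,2,3$, such that $A_i(u)$ is a component of $G-u-s_i(u)$ containing a neighbor of $u$.

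**Lemma 9.** *A triple has at most 112 witnesses.*

*Proof.* Suppose there are 113. The relation $u\to s_i(u)$ has out-degree at most 3, so its underlying graph is 7-colorable. We can thus choose 17 witnesses, none of which is an $s_i$ of another.

For any two of them, $u$ and $u'$, there is an index $i$ with $u'\notin A_i(u)$ and $u\notin A_i(u')$. Color the pair with such an index. Since the Ramsey number $R(3,3,3)$ is 17 [7], some three witnesses $u_1,u_2,u_3$ form a triangle of one color $i$. Write $A^j=A_i(u_j)$ and $s^j=s_i(u_j)$.

The connected set $A^2\cup\{u_2\}$ meets both $A^1$ and its complement, and it avoids $u_1$. So it contains $s^1$, and hence $s^1\in A^2$. Likewise $s^2\in A^1$. The only outside neighbors of $A^1\cup A^2$ are therefore $u_1$ and $u_2$.

But the connected set $A^3\cup\{u_3\}$ avoids $u_1$ and $u_2$, and it meets both $A^1\cup A^2$ and its complement. This is a contradiction. ∎

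**Lemma 10.** *The vulnerable players together buy at most $2k+O(n^{4/5})$ edges.*

*Proof.* Let $\varepsilon=n^{-1/5}$. For a non-bridge $e$ with a vulnerable owner, let $A_e$ be a largest set of the form $A(e,s)$. Call $e$ *small* if $|A_e|<\varepsilon n$, and *large* otherwise.

*Small edges.* Fix $s\in U$, and consider the small edges $e$ with $s\in S_e$. Each is a bridge of $G-s$ with neighbors of $s$ on both sides. Within a component of $G-s$, bridges partition the neighbors of $s$ as the edges of a tree do. So the set $A(e,s)\cap N(s)$ takes at most $4\deg(s)$ values.

We claim that no value occurs three times. Otherwise there are small edges $e_1,e_2,e_3$, with owners $u_1,u_2,u_3$, such that the sets $A(e_i,s)$ contain the same neighbors of $s$. These sets are nested, say $A(e_1,s)\supsetneq A(e_2,s)\supsetneq A(e_3,s)$.

For $i=1,2$, the set $M_i=A(e_i,s)\setminus A(e_3,s)$ is connected and is joined to the rest of $G$ only by $e_i$ and $e_3$. Hence $u_i\in S_{e_3}$. The component $Q_i$ of $G-u_i$ entered by $e_i$ is $M_i\cup A(e_3,u_i)$, so $|Q_i|<2\varepsilon n$.

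On the other hand, $e_1$ and $e_2$ lie on a common cycle through $s$, so $u_2\in Q_1$ and $u_1\in Q_2$. The set $V\setminus Q_1$ is connected, contains $u_1$ and avoids $u_2$. It therefore lies in $Q_2$. This gives $|Q_1|+|Q_2|\ge n$, a contradiction that proves the claim.

Thus $\sum_{e\text{ small}}|S_e|\le8\sum_{s\in U}\deg(s)\le16n$. By (3), each small edge has $|S_e|\ge ck/(\varepsilon n)$. So there are $O(\varepsilon n)$ small edges.

*Large edges.* Let $Q$ be a component of $G-u$ joined to $u\in U$ by at least three edges. We claim that the sets $A_e$ of those edges that $u$ owns are pairwise disjoint.

Consider two such sets, $A(e_1,s_1)$ and $A(e_2,s_2)$. Each $A(e_i,s_i)$ is a component of $Q-s_i$ containing exactly one neighbor of $u$, and these two neighbors differ. If the sets meet, then $s_1\in A(e_2,s_2)$ and $s_2\in A(e_1,s_1)$. Their union is then all of $Q$, which is impossible because $Q$ contains a third neighbor of $u$.

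So a vertex that owns three large edges into one such $Q$ is a witness for at least $\varepsilon^3n^3$ triples. By Lemma 9 there are at most $112\varepsilon^{-3}$ such vertices. By disjointness, each owns at most $1/\varepsilon$ large edges into components of this kind.

*Total.* Apart from $O(\varepsilon n+\varepsilon^{-4})=O(n^{4/5})$ edges, each $u\in U$ owns at most two edges into each component of $G-u$. By Lemma 8, these components number $k+O(\sqrt n)$ in total. ∎

Lemmas 7 and 10 give $n-k\le2k+O(n^{4/5})$. So for $c\ge1$,
$$k\ge n/3-O(n^{4/5}).\tag{4}$$

## 6 Social Welfare for Fixed Costs

If $U=\emptyset$ and $n$ is large, a non-trivial equilibrium is connected and has no redundant edge. It is then a tree with $n^2-W=bn+c(n-1)$. The remaining equilibria satisfy the following inequality.

**Lemma 11.** *In the setting of Section 5, for every $c>0$,*
$$n^2-W\le2n+2c|Y|+\frac{n^2}{k}+cn+b(n-k).$$

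*Proof.* The sum $\sum_x\rho_x$ is the expected number of ordered pairs that are connected after the attack. An attack on $u$ destroys three kinds of pairs:

- the $2n-1$ pairs involving $u$;
- the pairs with one vertex in $K_r(u)$ and the other in a piece of $u$;
- the pairs split by $u$.

By (2), the pairs of the second kind number at most $2ck|Y|$ in total over all $u$. Hence $n^2-\sum_x\rho_x\le2n+2c|Y|+\sigma/k$. The total expenditure is $c(n-1)+cm+b(n-k)$, and Lemma 6 gives $\sigma/k+cm\le n^2/k$. ∎

We can now state our main result for fixed costs.

**Theorem 2.** *Consider the maximum carnage adversary.*

1. *If $c\ge1$, then*
$$\Lambda\le\max\{b+c,\ \tfrac23b+3c+5\}.$$
*If also $b\ge3$, then*
$$\Lambda\ge\max\{b+c,\ \tfrac23b+c+6\lfloor c/3\rfloor+5\}.$$
*The two bounds differ by less than 6. They coincide if $c$ is a multiple of 3 or if $b\ge6c+15$.*
2. *If $c<1$ and $b\ge4$, then $\Lambda=2b+c+1$.*

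*Proof.* The lower bounds are Examples 1, 2 and 3. For the upper bounds we may assume $U\ne\emptyset$.

If $c\ge1$, substitute $|Y|\le n$ and (4) into Lemma 11. This gives $n^2-W\le(\frac23b+3c+5+o(1))n$.

Now let $c<1$ and $b\ge4$. If $k\le n/2$, then $Y=\emptyset$ by (2). Lemmas 4 and 11 give $n^2-W\le(2b+c+1)n+O(1)$. If $k>n/2$, Lemma 11 gives $n^2-W\le(4+3c+b/2)n\le(2b+c+1)n$. ∎

Under random attack, a player with few vulnerable neighbors risks little by giving up immunization. This rules out the long threads of Example 3 when $b$ is large.

**Theorem 3.** *Consider the random attack adversary, and fix $c\ge1$ and $b\ge16$. For all large $n$, the minimum welfare of a non-trivial Nash equilibrium is exactly $n^2-bn-c(n-1)$. It is attained only by fully immunized trees.*

*Proof.* Example 1 attains this value. It suffices to show that $U\ne\emptyset$ implies $n^2-W\le(c+15+o(1))n$.

Let $d=\min_xd_x$. Lemma 7 and (4) give $d\ge4$, and Lemma 10 gives $d(n-k)\le2k+o(n)$. Hence $k\ge(\frac23-o(1))n$. By Lemma 7 again,
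$$b(n-k)\le\frac{(d+1)n}{k}(n-k)\le\left(\tfrac52+o(1)\right)n.$$

Let $e_Y$ be the number of edges meeting $Y$. Since $G-Y$ is connected, $e_Y\le|Y|+m$. The vulnerable vertices of $Y$ are independent and, by Lemma 8, have degree at least 2. The immunized vertices of $Y$ have at least four vulnerable neighbors each. So $|Y|\le e_Y/2+e_Y/4$, which gives $|Y|\le3m$.

By Lemma 6, $2c|Y|\le6n^2/k$. Lemma 11 now yields
$$n^2-W\le2n+7n^2/k+cn+\left(\tfrac52+o(1)\right)n\le(c+15+o(1))n.\qquad∎$$

## 7 Discussion and Future Work

Theorem 1 determines the order of the worst loss throughout the range $b+c\le n-1$, but we have not found the exact coefficient for every pair of costs. For maximum carnage with $c\ge1$ and $b\ge3$, a gap of less than 6 remains when $c$ is not a multiple of 3 and $b<6c+15$. We give no matching bounds for $b<3$, or for $b<4$ when $c<1$. For random attack, the coefficient outside the range of Theorem 3 is open.

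Our result for maximum disruption, below, assumes that both costs exceed 1. It would be interesting to remove this assumption too.

## Appendix A: Connectivity and Social Welfare Against Maximum Disruption

Goyal et al. [6] asked whether non-trivial Nash equilibria against maximum disruption are connected when $c>1$. For $b,c>1$, Doubez et al. [4] show that the main obstacle, a targeted cut vertex, forces $n\le(b+c+2)(2b+3c)$. We exclude this obstacle for every $n$.

Call a component *mixed* if it contains an immunized vertex. We use the following lemmas from their analysis of super-quadratic opponents, a class that includes maximum disruption.

**Fact 2** ([4]). *Let $b,c>1$, and consider a non-trivial Nash equilibrium against maximum disruption.*

1. *Targeted regions in mixed components are single vertices. Every component has size 1 or at least $c+1$.*
2. *If a mixed component contains a targeted cut vertex, then there are targeted regions outside it, and none of them lies in a mixed component.*
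3. *If $U\ne\emptyset$ and no mixed component contains a targeted cut vertex, then no vertex is isolated. Moreover, exactly one mixed component contains targeted regions, and it has at least two vulnerable vertices.*

The *damage* of a region is the amount by which its deletion lowers the sum of the squared component sizes. Targeted regions are those of maximum damage $\Delta$. Let $z$ be the vertex given by Lemma 3 in a mixed component of size $h$. If an attack removes $\lambda\ge1$ vertices from her component, its damage is at least
$$h^2-(h-\lambda)(h-1)\ge\lambda h+1.\tag{5}$$

**Theorem 4.** *For all $n$ and all $b,c>1$, every non-trivial Nash equilibrium against maximum disruption is connected and has no targeted cut vertex. Its welfare is at least $n^2-(b+2c+2)n$.*

*Proof.* If $U=\emptyset$, connectivity follows as in Lemma 2. So assume $U\ne\emptyset$.

Suppose a mixed component $H$ of size $h$ has a targeted cut vertex. All its targeted vertices are then cut vertices, since other single vertices do less damage. Let there be $T$ targeted regions in all. By Fact 2, $t\ge1$ of them lie outside $H$, and these are entire components of size $F=\sqrt\Delta$.

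Choose a targeted $u\in H$ and a component $P$ of $H-u$ so that $s=|P|$ is as small as possible. Then $\Delta\ge2s(h-s)>s^2$, so $F>s$.

The vertex $u$ owns all her edges into $P$. Otherwise the owner could redirect such an edge to a neighbor of $u$ in another component of $H-u$. This makes $u$ untargeted and changes nothing for the other attacks. An attack on $u$ left the owner $s$ vertices. Every other targeted region leaves her at least $s$, and those outside $H$ leave her more. So she would gain.

If $u$ drops all her edges into $P$, every region in $H$ has damage below $\Delta$. She then keeps $h-s$ vertices surely. Since $\rho_u\le h(1-1/T)$, we get $c\le s-h/T$.

Now let the vertex $z\in H$ of Lemma 3 link to the $t$ targeted components. Beforehand, $\rho_z\le h-(1-t/T)s$. Afterwards, by (5), no attack costs her more than $F$ vertices. Her utility rises by at least
$$(t-1)F+(1-t/T)s-tc\ge t(h-s)/T>0,$$
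a contradiction.

So we are in case 3 of Fact 2, the case treated in [4]. We include the remaining steps for completeness. Let $H$, of size $h$, be the mixed component containing targeted regions. Then $\Delta=2h-1$, and every region in $H$ is a targeted single vertex that is not a cut vertex. Fix an immunized $z\in H$. Suppose there is another component $H'$. Its size satisfies $h'\ge c+1$, so $h'\ge3$.

If $H'$ has no immunized vertex, then it is a tree and $h'^2\le2h-1$. Some vertex of $H'$ owns all her edges. She can replace them by one edge to $z$, after which she is one of at least three equally likely targets. Her connectivity becomes at least $2h/3\ge(h'^2+1)/3>h'$, a contradiction.

So every component is mixed, and all attacks fall in $H$. Take $z'\in H'$ from Lemma 3, and let $\lambda$ be the most vertices she can lose to an attack in $H'$. If $\lambda\le1$, then $z$ gains at least $h'-c>0$ by linking to $z'$.

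If $\lambda\ge2$, then (5) gives $2h-1>\lambda h'+1$, because $H'$ has no targeted region. By linking to $z$, the vertex $z'$ gains at least
$$h-\lambda-c\ge\frac{\lambda h'+3}{2}-\lambda-h'+1=\frac{(\lambda-2)(h'-2)+1}{2}>0.$$

Hence $G$ is connected, and every attack leaves a connected network on $n-1$ vertices. The welfare bound follows from Fact 1. ∎
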